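\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Ein}{\mathcal E_{in}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Expanding viscous flows: a short proof]{A short proof of global
existence and the inviscid limit for expanding spherically symmetric flows
with degenerate viscosities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu, Xin and Yuan recently studied the vacuum free boundary problem for the
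isentropic Navier--Stokes equations with viscosities proportional to
$\rho^\gamma$, $\gamma>1$. They showed that small spherically symmetric
perturbations of an expanding affine motion exist globally and converge to
Euler flows at a linear rate in the viscosity. We give a short,
self-contained proof for the same class of data. With the squared radius as
coordinate and the logarithm of the flow map as unknown, pressure and
viscosity act through one Jacobi-type divergence, and the center and the
vacuum boundary become endpoints of the same kind. One product estimate and
one Green formula then give the energy inequality. This inequality holds for
polynomial Galerkin approximations, so no local existence theory is needed.
The smallness threshold is uniform over all shear viscosities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider an isentropic viscous gas which fills a moving domain
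$\Omega(t)\subset\mathbb R^3$ and has vacuum outside. Its density and velocity
satisfy
\begin{equation}\label{CNS}
\begin{gathered}
\rho_t+\dv(\rho\mathbf u)=0,\qquad
(\rho\mathbf u)_t+\dv(\rho\mathbf u\otimes\mathbf u)+\dv\mathfrak S=0,\\
\mathfrak S=\rho^\gamma\big\{(A-\bar\lambda\dv\mathbf u)\mathbb I_3
-\bar\mu(\nabla\mathbf u+\nabla\mathbf u^T)\big\}.
\end{gathered}
\end{equation}
The boundary moves with the fluid, and $\rho$ and the normal stress vanish on
it. Here $A>0$, $\gamma>1$, and
\[
\bar\mu\ge0,\qquad \kappa:=2\bar\mu+3\bar\lambda\ge0,\qquad
\nu:=2\bar\mu+\bar\lambda=\tfrac13(\kappa+4\bar\mu).
\]
The Euler equations are the case $\nu=0$.

\subsection{Previous work}

\subsubsection{Inviscid flows with a physical vacuum}
A vacuum boundary is called physical when $\rho^{\gamma-1}$ is comparable to
the distance from it. The three-dimensional local theory in this regime is due
to Coutand and Shkoller \cite{CS} and to Jang and Masmoudi \cite{JM}. Luo, Xin
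and Zeng \cite{LXZ} treated spherical motions and proved uniqueness by relative
entropy. Sideris \cite{Si} constructed expanding affine motions. Their
stability, without symmetry, was proved by Had\v zi\'c and Jang \cite{HJ1} for
$\gamma\le5/3$ and by Shkoller and Sideris \cite{SS} for all $\gamma>1$.

In spherical symmetry the center needs separate care. Had\v zi\'c and Jang
\cite{HJ2} commute the equation with powers of an elliptic operator. Makino
\cite{Ma} reduces the linearization about a gaseous star to a perturbed Jacobi
operator on $(0,1)$. He then solves the nonlinear problem on finite time
intervals by the Nash--Moser theorem, for integer $\gamma/(\gamma-1)$.

\subsubsection{Degenerate viscosities}
For viscosity proportional to $\rho$, see the local theory of Li, Wang and Xin
\cite{LWX} and the large-data theorem of Chen, Zhang and Zhu \cite{CZZ}. Cao
\cite{Cao} studies expanding self-gravitating flows. The theorems reproved
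here belong to Hu, Xin and Yuan \cite{HXY}, whose proof is the only earlier
one we know. It starts from a basic energy estimate and continues with
higher-order estimates for the operators
$x\partial_x^N+(N+1)\partial_x^{N-1}$. These rest on long pointwise expansions
of the differentiated pressure and stress. Local existence is then outlined by
adapting the scheme of \cite{LWX}.

\subsection{Affine solutions and motivations}

Fix $c_1,\bar R>0$ and put $m=1/(\gamma-1)$. System \eqref{CNS} has solutions
with radial flow map $\alpha(t)x$, $0<x<\bar R$, and density
$\alpha^{-3}\bar\rho(x)$, where
\begin{equation}\label{affine}
\bar\rho^{\gamma-1}=\frac{c_1(\bar R^2-x^2)}{2A(m+1)},\qquad
\frac{d^2\alpha}{dt^2}=c_1\alpha^{2-3\gamma}
\Big(1-\frac{\kappa}{A\alpha}\frac{d\alpha}{dt}\Big),\qquad
\Big(\alpha,\frac{d\alpha}{dt}\Big)\Big|_{t=0}=(\alpha_0,\alpha_1).
\end{equation}
The function $\bar\rho^{\gamma-1}$ is linear in $x^2$. Our aim is to show that
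this fact removes most of the computation from the stability problem. The
proof below uses no result from the works just cited.

\section{Main results}

\subsection{Lagrangian reformulation and the perturbation}

As in \cite{HXY}, we assume that $0\le\kappa\le\varpi$ for a fixed $\varpi$, and
that
\begin{equation}\label{aff-data}
\alpha_1>0,\qquad A\alpha_0>\varpi\alpha_1,\qquad
A\alpha_0^{(3\gamma-1)/2}>\varpi c_1^{1/2}.
\end{equation}
We use the time $\tau=\int_0^t\alpha^{-1}$ of \cite{HJ1} and write
\[
h=\alpha_\tau/\alpha,\qquad \tilde\alpha=\alpha-\kappa h/A,\qquad
\omega=\alpha^{(3-3\gamma)/2}.
\]
For a flow map $\alpha x(1+\eta(x,\tau))$ with reference density $\bar\rho$,
system \eqref{CNS} becomes
\begin{equation}\label{eq-eta}
\begin{aligned}
&\frac{\bar\rho x}{(1+\eta)^2}\big[\alpha\eta_{\tau\tau}+\alpha_\tau\eta_\tau
+c_1\omega^2\tilde\alpha(1+\eta)\big]+A\omega^2\tilde\alpha\,\mathsf p_x\\
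&\qquad=\omega^2\Big\{\nu\Big[\mathsf p\Big(
\frac{\eta_\tau+x\eta_{x\tau}}{1+\eta+x\eta_x}+\frac{2\eta_\tau}{1+\eta}
\Big)\Big]_x-4\bar\mu\,\mathsf p_x\frac{\eta_\tau}{1+\eta}\Big\},
\end{aligned}
\end{equation}
where $\mathsf p=\bar\rho^\gamma(1+\eta)^{-2\gamma}(1+\eta+x\eta_x)^{-\gamma}$.
The initial data are $(\eta,\eta_\tau)|_{\tau=0}=(\eta_0,\eta_1)$.

\subsection{Main theorems}

Let $H^s=H^s(0,\bar R)$ and $k=\max\{4+\lceil m\rceil,6\}$. This integer is
the $N_0$ of \cite{HXY}. Put
\begin{align*}
\mathcal K(f)&=\sum_{j=0}^k\int_0^{\bar R}\bar\rho^{(\gamma-1)j+1}
x^4(\partial_x^jf)^2\,dx,\\
\mathcal P(f)&=\sum_{j=0}^k\int_0^{\bar R}\bar\rho^{(\gamma-1)(j+1)+1}
\big(x^4(\partial_x^{j+1}f)^2+x^2(\partial_x^jf)^2\big)\,dx.
\end{align*}
The functionals of \cite{HXY} are $\Ein=\mathcal K(\eta_1)+\mathcal P(\eta_0)$
and, for a parameter $r_1$,
\begin{align*}
\mathcal E&=\alpha^{1+r_1}\mathcal K(\eta_\tau)
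+\alpha^{3-3\gamma+r_1}\tilde\alpha\,\mathcal P(\eta),&
\mathcal D&=\int_0^\infty\alpha^{3-3\gamma+r_1}\mathcal P(\eta_\tau)\,d\tau,\\
\mathcal E^{(1)}&=\int_0^\infty\alpha^{r_1}\alpha_\tau
\mathcal K(\eta_\tau)\,d\tau,&
\mathcal E^{(2)}&=\int_0^\infty\alpha^{2-3\gamma+r_1}\alpha_\tau\tilde\alpha\,
\mathcal P(\eta)\,d\tau.
\end{align*}

\begin{definition}\label{def-strong}
A \emph{strong solution} on $[0,T]$ is a function
$\eta\in L^2(0,T;H^2)\cap H^2(0,T;L^2)$ which takes the initial data, solves
\eqref{eq-eta} almost everywhere, and has a bi-Lipschitz flow map. The last
condition means that $1+\eta$ and $1+\eta+x\eta_x$ lie between two positive
constants. If $\nu>0$, we also require $\eta\in H^1(0,T;H^2)$.
\end{definition}

Constants denoted by $C$, or implied by $\lesssim$, $\sim$ and $O(\cdot)$,
depend only on $A,\gamma,c_1,\varpi,\bar R,\alpha_0,\alpha_1$ unless we say
otherwise. Subscripts indicate further dependence.

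\begin{theorem}[Global existence]\label{thm-main}
Let $\gamma>1$ and assume \eqref{aff-data}. There is $\bar\epsilon>0$,
depending only on the parameters just listed, with the following property. Let
$\bar\mu\ge0$ and $\kappa\in[0,\varpi]$. Let $\eta_0,\eta_1$ be even functions
on $(-\bar R,\bar R)$ whose distributional derivatives there satisfy
\begin{equation}\label{reg-data}
\bar\rho^{\frac{(\gamma-1)j+1}2}x^2\partial_x^j\eta_1,\quad
\bar\rho^{\frac{(\gamma-1)(j+1)+1}2}
\big(x^2\partial_x^{j+1}\eta_0,\ x\partial_x^j\eta_0\big)\in L^2(-\bar R,\bar R),
\qquad 0\le j\le k,
\end{equation}
and suppose that $\Ein\le\bar\epsilon$. Then \eqref{eq-eta} has a unique global
strong solution. For all $r_1\le\min\{3\gamma-4,1\}$ and $r_2<0$,
\begin{gather}
\sup_{\tau\ge0}\Big\{\mathcal E+\alpha^{1+r_1}\Big(\|\eta_\tau\|_{H^2}^2
+\frac{\|\eta_{\tau\tau}\|_{H^1}^2}{1+\nu^2}\Big)\Big\}
+\frac{\nu}{1+\nu}\mathcal D\le C\alpha_0^{r_1}\Ein,\label{est1}\\
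\mathcal E^{(1)}+\int_0^\infty\alpha^{1+r_1}\Big(\|\eta_\tau\|_{H^2}^2
+\frac{\|\eta_{\tau\tau}\|_{H^1}^2}{1+\nu^2}\Big)d\tau\le C_{r_1}\Ein
\quad\text{if }r_1<1,\label{est2}\\
\mathcal E^{(2)}\le C_{r_1}\Ein\quad\text{if }r_1<3\gamma-4,\label{est3}\\
\sup_{\tau\ge0}\|\eta\|_{H^2}^2\le C\Ein,\qquad
\int_0^\infty\alpha^{2r_2}\|\eta\|_{H^2}^2\,d\tau
\le C\frac{\alpha_0^{2r_2}}{|r_2|}\Ein.\label{est4}
\end{gather}
\end{theorem}

\begin{theorem}[Inviscid limit]\label{thm-limit}
Let $\eta^{\bar\mu,\bar\lambda}$ and $\eta^0$ be the viscous and inviscid
solutions given by Theorem~\ref{thm-main} for the same
$\alpha_0,\alpha_1,\eta_0,\eta_1$. For every $T>0$,
\begin{equation}\label{rate}
\sup_{0\le\tau\le T}\big(\|\eta^{\bar\mu,\bar\lambda}-\eta^0\|_{H^1}
+\|\eta^{\bar\mu,\bar\lambda}_\tau-\eta^0_\tau\|_{H^1}\big)
\le C_T\,\nu\,\Ein^{1/2}.
\end{equation}
Moreover, $\eta^{\bar\mu,\bar\lambda}\to\eta^0$ in $W^{1,\infty}(0,T;H^s)$ as
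$\nu\to0$, for each $s\in[0,2)$.
\end{theorem}

\begin{remark}
These are Theorems 2.1 and 2.2 of \cite{HXY}. The time weights that appear
there in \eqref{rate} are bounded on $[0,T]$. We have displayed some factors
which \cite{HXY} absorbs into $C$, because they cannot be dropped.
\begin{itemize}
\item The powers of $\alpha_0$ come from the values of the weights at
$\tau=0$.
\item The factor $(1+\nu)^{-1}$ matters only as $\bar\mu\to\infty$, whereas the
energy estimates of \cite{HXY} are uniform for bounded viscosities (Remark 5.2
there). Take $\eta_0=0$ and a small constant $\eta_1>0$. For fixed $\kappa$
the solution is another affine motion, which does not depend on $\bar\mu$.
Hence $\nu\mathcal D$ grows like $\nu$.
\item For $\kappa=0$ the same motion has a larger terminal speed than $\alpha$.
So $\eta$ has a nonzero limit, and the factor $|r_2|^{-1}$ is needed.
\end{itemize}
\end{remark}

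\begin{remark}
Nondegeneracy of the flow map is implicit in the definition of a solution in
\cite{HXY}, and Definition~\ref{def-strong} spells it out. For $\nu>0$ it does
not restrict the uniqueness statement. In that case a competitor lies in
$C([0,T];C^1)$, so it is nondegenerate near any time at which it agrees with
our solution.
\end{remark}

\subsection{Strategy and main ideas}

\subsubsection{The center and the vacuum boundary}
We use the variable $y=x^2/\bar R^2$ and the unknown $\psi=\log(1+\eta)$. From
now on a prime, or a superscript $(j)$, denotes differentiation in $y$, and
$\int$ without limits means $\int_0^1dy$. Set
\[
w=y(1-y),\qquad \sigma=y^{3/2}(1-y)^m,\qquad
\Lambda F=\frac{(\sigma wF)'}{\sigma}
=wF'+\big(\tfrac52(1-y)-(m+1)y\big)F.
\]
To leading order, the pressure and the viscous force are both multiples of
$\Lambda$ applied to a flux. Differentiating $\Lambda$ only replaces $\sigma$ by
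$w\sigma$, up to a term of lower order. So plain derivatives $\partial_y^j$ with
the weights $w^j\sigma$ handle both endpoints at once.

The operator $\Lambda\partial_y$ is the one in Makino's normal form \cite{Ma}.
Raising the weight with each derivative is the device of \cite{JM}. Radial
Sobolev norms were described in the squared radius by Ostermann \cite{Os}.

\subsubsection{Expansion and viscosity}
We use $\omega$, the size of the sound speed, and $\alpha^{-1}$ as integrable
factors, in the spirit of \cite{HJ1,SS}. Every lower-order term is then left
to Gr\"onwall's inequality. No separate basic estimate and no induction on the
order are required. The logarithm makes the term containing $\nu$ depend on
$\psi_\tau$ only through $\psi_\tau'$. This is why $\bar\mu$ may be arbitrarily
large.

\subsubsection{Existence and the inviscid limit}
Truncating the Jacobi expansion is an orthogonal projection in all our energy
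norms simultaneously. This is a standard fact about spectral methods
\cite{GW}. The energy estimate therefore applies to the truncated equation,
which is an ordinary differential equation; compare Temam \cite{Te}. The same
Green formula, used two orders lower, gives the inviscid limit.

\subsection{Structure of the paper}
Section~\ref{sec-pre} contains the weighted inequalities and the bounds on
$\alpha$. Section~\ref{sec-energy} proves the energy estimate, and
Section~\ref{sec-proof} deduces the theorems.

\section{Preliminaries}\label{sec-pre}

\subsection{Inequalities}

Let $X^l$ and $Y^l$ consist of the functions in $H^l_{loc}(0,1)$ for which,
respectively,
\[
\|f\|_l^2=\sum_{j=0}^l\int w^j\sigma|f^{(j)}|^2,\qquad
|f|_l^2=\sum_{j=0}^l\int w^{j+1}\sigma|f^{(j)}|^2
\]
is finite. To treat them together, let $(V^l,\varsigma)$ stand for either
$(X^l,\sigma)$ or $(Y^l,w\sigma)$.

We use Hardy's inequality \cite[Theorem 330]{HLP} in the form
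\[
\int_0^{z}t^pf^2\,dt\le\frac4{(p+1)^2}\int_0^{z}t^{p+2}f_t^2\,dt,
\]
which holds if $p>-1$ and $f(z)=0$, or if $p<-1$ and $f(0)=0$. Call a weight
$\varrho=y^{p_0}(1-y)^{p_1}$ \emph{admissible} if $p_0,p_1>-1$. For such a
weight,
\begin{equation}\label{hardy}
\int\varrho\,|f-f(\tfrac12)|^2+\sup w\varrho\,|f-f(\tfrac12)|^2
\lesssim\int w^2\varrho\,|f'|^2.
\end{equation}
The bound on the supremum is the Cauchy--Schwarz inequality.

\begin{lemma}\label{lem-hardy}
Let $i,s\ge0$ be integers, and let $\varrho\lesssim w^{i-s}\varsigma$ be
admissible. Then
\[
\int\varrho|f^{(i)}|^2\lesssim\|f\|_{V^{i+s}}^2,\qquad\text{and}\qquad
\sup w\varrho|f^{(i)}|^2\lesssim\|f\|_{V^{i+s}}^2\quad\text{if }s\ge1.
\]
Polynomials are dense in each $V^l$.
\end{lemma}

\begin{proof}
Apply \eqref{hardy} $s$ times. The values at $\frac12$ are controlled by the
norm, and the final weight is $w^{2s}\varrho\lesssim w^{i+s}\varsigma$.

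For the density, approximate $f^{(l)}$ by a polynomial in $L^2(w^l\varsigma)$.
Integrate it $l$ times, matching the derivatives of $f$ at $\frac12$, and apply
\eqref{hardy} to the difference.
\end{proof}

The definitions, Leibniz' rule and Lemma~\ref{lem-hardy} with $s=1$ give
\begin{equation}\label{basic}
\begin{gathered}
\|f\|_{l+1}^2=\|f\|_0^2+|f'|_l^2,\qquad |f|_l\le\|f\|_l\lesssim|f|_{l+1},\\
\|wf\|_l\lesssim|f|_l,\qquad \|\Lambda f\|_l\lesssim|f|_{l+1}.
\end{gathered}
\end{equation}
The next lemma is the weighted form of the usual Moser estimates.

\begin{lemma}\label{lem-product}
Let $s$ be an integer, with $s\ge k-2$ if $V=X$ and $s\ge k-1$ if $V=Y$. Then
\begin{align}
\|w^{i/2}f^{(i)}\|_{L^\infty}&\lesssim\|f\|_{V^{i+s}},&&i\ge0,\label{sup}\\
\|fu\|_{V^l}&\lesssim\|f\|_{V^s}\|u\|_{V^l},&&l\le s,\label{prod}\\
\|w^{j/2}[\partial_y^j,f]u\|_{V^0}&\lesssim\|f\|_{V^{s+1}}\|u\|_{V^{j-1}},
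&&1\le j\le s+1,\label{comm}\\
\|fu\|_{V^{s+1}}&\lesssim\|f\|_{V^s}\|u\|_{V^{s+1}}
+\|f\|_{V^{s+1}}\|u\|_{V^s}.\label{tame}
\end{align}
If $\Phi$ is analytic at $0$, $\Phi(0)=0$, and $f,u$ are small enough in $V^s$,
then
\begin{equation}\label{comp}
\|\Phi(f)\|_{V^l}\lesssim\|f\|_{V^l}\quad(l\le s+1),\qquad
\|\Phi(f)-\Phi(u)\|_{V^l}\lesssim\|f-u\|_{V^l}\quad(l\le s).
\end{equation}
\end{lemma}

\begin{proof}
Let $W=w\varsigma$. Since $k\ge\max\{m+4,6\}$, both exponents of $W$ lie in
$(0,s-1]$. Thus $w^{s-1}\lesssim W$.

For $i\ge1$, \eqref{sup} is Lemma~\ref{lem-hardy} with $\varrho=w^{i-1}$. For
$i=0$, the same lemma with $\varrho=1$ gives $\int|f'|^2\lesssim\|f\|_{V^s}^2$,
which suffices.

We claim that for nonnegative integers with $s_1+s_2=s$,
\begin{equation}\label{bilinear}
\int w^{i+j}\varsigma\,|f^{(i)}u^{(j)}|^2
\lesssim\|f\|_{V^{i+s_1}}^2\|u\|_{V^{j+s_2}}^2.
\end{equation}
If $s_1s_2=0$, this follows from \eqref{sup}. Otherwise the weights
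\[
\varrho_1=w^{i-1}W^{s_2/s}\lesssim w^{i-s_1}\varsigma,\qquad
\varrho_2=w^{j-1}W^{s_1/s}\lesssim w^{j-s_2}\varsigma
\]
are admissible, and $w\varrho_1\varrho_2=w^{i+j}\varsigma$. Apply the supremum
bound of Lemma~\ref{lem-hardy} to $f$ and the integral bound to $u$.

By Leibniz' rule, \eqref{prod} follows from \eqref{bilinear} with $s_2=i$. The
commutator contains only terms with $i\ge1$, so \eqref{comm} follows with
$s_2=i-1$. Together, \eqref{sup} and \eqref{comm} give \eqref{tame}. Finally,
induction gives
$\|f^n\|_{V^l}\le(C\|f\|_{V^s})^{n-1}\|f\|_{V^l}$ for $l\le s+1$. Summing the
Taylor series of $\Phi$, and factoring $f-u$ out of $f^n-u^n$, we get
\eqref{comp}.
\end{proof}

We now compare these norms with those in the theorems. A function of $x$ is
identified with the corresponding function of $y$.

\begin{lemma}\label{lem-norms}
We have
\[
\mathcal K(f)+\|f\|_{H^2}^2\lesssim\|f\|_k^2,\qquad
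\mathcal P(f)\lesssim\|f\|_{k+1}^2,\qquad \|f\|_{H^1}\lesssim\|f\|_{k-2}.
\]
Even data satisfying \eqref{reg-data} obey
$\|\eta_1\|_k^2+\|\eta_0\|_{k+1}^2\lesssim\Ein$.
\end{lemma}

\begin{proof}
The operator $\partial_x^j$ is a linear combination of the
$y^{i-j/2}\partial_y^i$ with $j/2\le i\le j$. Also $dx\sim y^{-1/2}dy$ and
$\bar\rho x^4dx\sim\sigma\,dy$. Hence the left sides are bounded by integrals
$\int\varrho|f^{(i)}|^2$, where $\varrho$ is one of
\[
y^{2i-j}(1-y)^j\sigma,\qquad y^{2i-j-1}(1-y)^{j+1}\sigma,\qquad y^{2i-j-1/2}.
\]
Each is admissible and is $\lesssim w^{2i-l}\sigma$ when, respectively, $l\ge j$,
$l\ge j+1$, and $l\ge\max\{j+2,m+2j\}$. Lemma~\ref{lem-hardy} gives the first
three bounds.

For the data, let $(f,l)$ be $(\eta_1,k)$ or $(\eta_0,k+1)$. Away from $x=0$ the
claim follows from the chain rule, with \eqref{hardy} for the undifferentiated
term of $\eta_0$. On $(0,\bar R/2)$, two applications of Hardy's inequality
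bound $\|x\partial_x^{l-1}f\|_{L^2}$ and $\|f\|_{H^{l-2}}$ by $C\Ein^{1/2}$.

Let $\pi$ be the one-sided Taylor polynomial of $f$ at $0$ of degree $l-3$. We
claim that $\pi$ is even. Otherwise, let $i\le l-3$ be the lowest odd order
present. Then $\partial_x^if$ jumps at $0$, so $x^2\partial_x^{i+3}f$ contains a
Dirac mass, contrary to \eqref{reg-data}. Thus $\pi$ is a polynomial in $y$,
with coefficients $O(\Ein^{1/2})$. Hardy's inequality for functions vanishing
at $0$ gives
\[
\|x^{i+2-l}\partial_x^i(f-\pi)\|_{L^2(0,\bar R/2)}\lesssim\Ein^{1/2},
\qquad0\le i\le l.
\]
Since $y^{j/2}\partial_y^j$ is a linear combination of the
$x^{i-j}\partial_x^i$ with $i\le j$, the claim follows.
\end{proof}

\subsection{Properties of the affine solutions}

\begin{lemma}\label{lem-alpha}
The function $\alpha$ exists for all $\tau\ge0$, and
\[
\alpha_1\le h\lesssim1,\qquad \alpha\ge\alpha_0e^{\alpha_1\tau},\qquad
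\tilde\alpha\sim\alpha,\qquad |(\tilde\alpha/\alpha)_\tau|\lesssim\alpha^{-1}.
\]
On $[0,T]$, the functions $\alpha$ and $h$ differ from their values for
$\kappa=0$ by at most $C_T\kappa$.
\end{lemma}

\begin{proof}
Put $z=h/\alpha$ and $\vartheta=\tilde\alpha/\alpha=1-\kappa z/A$. By
\eqref{affine},
\[
h_\tau=c_1\omega^2\vartheta,\qquad
z_\tau=\alpha(c_1\alpha^{1-3\gamma}\vartheta-z^2).
\]
As long as $\vartheta>0$, the function $h$ increases from $\alpha_1$. Hence
$\alpha\ge\alpha_0e^{\alpha_1\tau}$ and $\vartheta\le1$. The two equations then
give $h\lesssim1$ and
$z\le z_*:=\max\{\alpha_1/\alpha_0,\,c_1^{1/2}\alpha_0^{(1-3\gamma)/2}\}$. By
\eqref{aff-data}, $\vartheta\ge1-\varpi z_*/A>0$, so these bounds persist for
all time. The second equation gives $|z_\tau|\lesssim\alpha^{-1}$. The last
assertion is the smooth dependence of an ordinary differential equation on a
parameter.
\end{proof}

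\section{Energy estimates}\label{sec-energy}

\subsection{The equation in divergence form}

Put $v=\psi_\tau$ and $J=1+x\psi_x=1+2y\psi'$, and define
\begin{gather*}
g=e^{(1-3\gamma)\psi},\qquad S=J^{\gamma+1},\qquad M=e^{(3-3\gamma)\psi}/S,\\
q=\frac{1-J^{-\gamma}}{2\gamma y},\qquad
Z=\tfrac32(1-y)(\psi'J^{-\gamma}-q).
\end{gather*}
There are analytic functions $\Phi_1,\Phi_2$ on $(-\frac12,\infty)$, with
$\Phi_1(0)=1$, such that
\begin{equation}\label{qZ}
q=\psi'\Phi_1(y\psi'),\qquad Z=w(\psi')^2\Phi_2(y\psi').
\end{equation}
Note also that $v'=Sq_\tau$. The time-dependent coefficients are
\[
a=\frac{2c_1}m\frac{\omega^2\tilde\alpha}\alpha,\qquad
b=\frac{2c_1\kappa}{Am}\frac{\omega^2}\alpha,\qquad
c=\frac{2c_1\nu}{A(m+1)}\frac{\omega^2}\alpha.
\]
By Lemma~\ref{lem-alpha} and the inequality $\kappa\le3\nu$,
\begin{equation}\label{abc}
a\sim\omega^2,\qquad a_\tau/a=-(3\gamma-3)h+O(\alpha^{-1}),\qquad
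b\lesssim\omega^2,\qquad b\le3\gamma c.
\end{equation}

\begin{lemma}
Equation \eqref{eq-eta} is equivalent to
\begin{equation}\label{eq-psi}
v_\tau+hv=\cN:=(a-bv)\,g\,\Lambda q+c\,e^{-2\psi}\Lambda(Mv')+\cR,
\end{equation}
where $\cR=(a-bv)g(\frac m2+Z)-\frac m2a-v^2$.
\end{lemma}

\begin{proof}
We have $\mathsf p=\bar\rho^\gamma e^{-3\gamma\psi}J^{-\gamma}$,
$3\nu-4\bar\mu=\kappa$ and $(\log xe^\psi)_x=J/x$. So the expression in braces
in \eqref{eq-eta} equals
\[
\nu\big[\mathsf p(3v+xv_x/J)\big]_x-4\bar\mu\,\mathsf p_xv
=\kappa\,\mathsf p_xv+\nu(xe^\psi)^{-3}(x^4\bar\rho^\gamma Mv_x)_x.
\]
Multiplying \eqref{eq-eta} by $e^\psi/(\alpha\bar\rho x)$ gives
\[
v_\tau+hv+v^2+\tfrac m2a
=-\frac{\omega^2}\alpha(A\tilde\alpha-\kappa v)
\frac{e^\psi\mathsf p_x}{x\bar\rho}
+\frac{\nu\omega^2}\alpha e^{-2\psi}
\frac{(x^4\bar\rho^\gamma Mv_x)_x}{x^4\bar\rho}.
\]
By \eqref{affine}, the last fraction is $\frac{2c_1}{A(m+1)}\Lambda(Mv')$.
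Using $J^{-\gamma}=1-2\gamma yq$ and $m+1=\gamma m$, we also find
\begin{align*}
-\frac{e^\psi\mathsf p_x}{x\bar\rho}
&=\frac{c_1g}{A(m+1)}\big[(m+1)J^{-\gamma}-(1-y)(J^{-\gamma})'
+3\gamma(1-y)\psi'J^{-\gamma}\big]\\
&=\frac{2c_1g}{Am}\big[\tfrac m2+\Lambda q+Z\big].\qedhere
\end{align*}
\end{proof}

\subsection{Estimates on lower order terms}

Suppose that $\|\psi\|_k\le\delta$, with $\delta$ small. Then
$|\psi'|_{k-1}\le\delta$, but $|\psi'|_k$ need not be small. By \eqref{qZ},
\eqref{basic} and Lemma~\ref{lem-product}, for $l\le k$ we have
\begin{equation}\label{coeff}
\begin{gathered}
\|g-1\|_l+\|e^{-2\psi}-1\|_l\lesssim\|\psi\|_l,\qquad |q|_l\sim|\psi'|_l,\\
|S^{\pm1}-1|_l+\|Z\|_l\lesssim|\psi'|_l,\qquad |M-1|_l\lesssim\delta+|\psi'|_l.
\end{gathered}
\end{equation}
For example, \eqref{tame} and \eqref{comp} give
$|q-\psi'|_k\lesssim|\psi'|_{k-1}|\psi'|_k\le\delta|\psi'|_k$. It follows that
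\begin{equation}\label{R}
\|\cR\|_l\lesssim\|v\|_k^2+\omega^2\|\psi\|_{l+1}
+\omega^2\|v\|_k(1+\|\psi\|_{l+1}),\qquad l\le k.
\end{equation}
If also $\|v\|_k\lesssim1$, then
\begin{equation}\label{N}
\|\cN\|_{k-2}\lesssim\omega^2\|\psi\|_k+(1+\nu)\|v\|_k.
\end{equation}

Next comes the Green formula. Fix $1\le l\le k$, put
$\lambda_j=j(j+m+\frac52)$, and define
\begin{align*}
\langle f,u\rangle_l&=\sum_{j=1}^l\int w^j\sigma f^{(j)}u^{(j)},\\
B_f(F,G)&=\sum_{j=1}^l\int f\,w^j\sigma
\big(wF^{(j)}G^{(j)}+\lambda_jF^{(j-1)}G^{(j-1)}\big).
\end{align*}
Then $\langle u,u\rangle_l=|u'|_{l-1}^2$ and
$|B_f(F,G)|\lesssim\|f\|_{L^\infty}|F|_l|G|_l$. For $f>0$ we have
$B_f(F,F)\ge(\inf f)|F|_l^2$.

\begin{lemma}\label{lem-green}
Let $f\in X^k$, $F\in Y^{l+1}$, $u\in X^{l+1}$, $G\in Y^l$ and $U\in Y^k$. For
every constant $f_0$,
\begin{align}
|\langle f\Lambda F,u\rangle_l+B_f(F,u')|
&\lesssim\|f-f_0\|_k\,|F|_l\,|u'|_{l-1},\label{G1}\\
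|B_f(F,UG)-B_{fU}(F,G)|
&\lesssim\|f\|_{L^\infty}|U-1|_k\,|F|_l\,|G|_{l-1}.\label{G2}
\end{align}
\end{lemma}

\begin{proof}
By density we may take $F$ and $u$ to be polynomials. Leibniz' rule gives
\[
(\Lambda F)^{(j)}=\frac{(w^{j+1}\sigma F^{(j)})'}{w^j\sigma}-\lambda_jF^{(j-1)}.
\]
Integrate by parts once; the weight $w^{j+1}\sigma$ vanishes at both ends. The
result is
\[
\langle f\Lambda F,u\rangle_l+B_f(F,u')
=\sum_{j=1}^l\int w^j\sigma\,u^{(j)}
\big([\partial_y^j,f-f_0]\Lambda F-wf'F^{(j)}\big).
\]
Now use \eqref{comm} and \eqref{sup} in $X$ with $s=k-1$, together with
$\|\Lambda F\|_{l-1}\lesssim|F|_l$. This proves \eqref{G1}. The difference in
\eqref{G2} involves only the commutators $[\partial_y^j,U-1]G$, which are
bounded by \eqref{comm} in $Y$.
\end{proof}

\subsection{The approximate problem and its energy}

Let $\Pi_n$ be the orthogonal projection in $X^0$ onto the polynomials of degree
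at most $n$. If $u$ is such a polynomial, then so is
$\sigma^{-1}(w^j\sigma u^{(j)})^{(j)}$. Integrating by parts $j$ times, we obtain
\[
\int w^j\sigma(f-\Pi_nf)^{(j)}u^{(j)}=0,
\]
first for polynomial $f$, and then for $f\in X^j$ by density. So $\Pi_n$ is an
orthogonal projection in every $X^l$, and
$\langle\Pi_nf,u\rangle_l=\langle f,u\rangle_l$.

We look for a polynomial $\psi(\cdot,\tau)$ of degree at most $n$ which solves
\begin{equation}\label{galerkin}
v_\tau+hv=\Pi_n\cN+\ell(\tau),\qquad
\ell=\frac{\int e^{2\psi}(\cN-\Pi_n\cN)\sigma}{\int e^{2\psi}\sigma}.
\end{equation}
This is a smooth ordinary differential equation as long as $\|\psi\|_k$ is small.
The correction $\ell$ is constant in $y$. It makes \eqref{eq-psi} hold exactly
after integration against $e^{2\psi}\sigma$.

\begin{proposition}\label{prop}
Suppose that $\epsilon^2:=\|\psi(0)\|_{k+1}^2+\|v(0)\|_k^2$ is below a threshold
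independent of $n,\bar\mu,\bar\lambda$. Then the solution of \eqref{galerkin} is
global and $\sup_\tau\|\psi\|_k\lesssim\epsilon$. For $r_1\le\min\{3\gamma-4,1\}$,
\begin{equation}\label{main}
\begin{aligned}
&\sup_{\tau\ge0}\alpha^{1+r_1}\big(\|v\|_k^2+\omega^2\|\psi\|_{k+1}^2\big)
+\int_0^\infty\alpha^{1+r_1}c\,|v'|_k^2\,d\tau\\
&\quad+\int_0^\infty\alpha^{1+r_1}\big\{(1-r_1)\|v\|_k^2
+(3\gamma-4-r_1)\omega^2\|\psi\|_{k+1}^2\big\}\,d\tau
\lesssim\alpha_0^{r_1}\epsilon^2.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Take $l=k$ in the definition of $B$, and set
\[
I=\int e^{2\psi}v\,\sigma,\qquad K=I^2+|v'|_{k-1}^2,\qquad
P=a\big(\|\psi\|_0^2+B_{gS}(q,q)\big),\qquad E=K+P.
\]
When $\|\psi\|_k\le\delta$, \eqref{hardy} gives $K\sim\|v\|_k^2$, and
\eqref{coeff} gives $P\sim\omega^2\|\psi\|_{k+1}^2$. Let
$\theta=\min\{1,\frac32(\gamma-1)\}$, so that $2\theta-1=\min\{3\gamma-4,1\}$.
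We work on an interval $[0,T]$ on which
\begin{equation}\label{boot}
\|\psi\|_k\le\delta,\qquad
\alpha^{2\theta}E+\int_0^\tau\alpha^{2\theta}c\,|v'|_k^2\,d\tau'\le\delta^2.
\end{equation}
On this interval,
\begin{equation}\label{decay}
\alpha^{-1}+\|v\|_k+\omega(1+\|\psi\|_{k+1})\lesssim\alpha^{-\theta},
\end{equation}
and \eqref{R} gives $\|\cR\|_k\lesssim\alpha^{-\theta}E^{1/2}$.

\emph{Step 1. The kinetic energy.}
By the choice of $\ell$, we have $I_\tau+hI=\int e^{2\psi}(2v^2+\cN)\sigma$. The
term containing $c$ is an exact derivative and integrates to zero. The other
terms are $O(\alpha^{-\theta}E^{1/2})$, because
$\|(a-bv)g\Lambda q\|_0\lesssim\omega^2\|\psi\|_2$. Next pair \eqref{galerkin}
with $v$ in $\langle\cdot,\cdot\rangle_k$. Both $\Pi_n$ and $\ell$ drop out.
Altogether,
\begin{equation}\label{step1}
\begin{aligned}
K_\tau+2hK\le{}&2a\langle g\Lambda q,v\rangle_k
-2b\langle vg\Lambda q,v\rangle_k\\
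&+2c\langle e^{-2\psi}\Lambda(Mv'),v\rangle_k+C\alpha^{-\theta}E.
\end{aligned}
\end{equation}

\emph{Step 2. The pressure.}
Recall that $v'=Sq_\tau$. Also
$|q_\tau|_{k-1}+\|(gS)_\tau\|_{L^\infty}\lesssim\|v\|_k$ by
Lemma~\ref{lem-product}. So \eqref{G1} and \eqref{G2} give
\[
2\langle g\Lambda q,v\rangle_k
=-\frac d{d\tau}B_{gS}(q,q)+O\big((1+|q|_k)\,|q|_k\|v\|_k\big).
\]
Multiply by $a$ and use \eqref{abc} and \eqref{decay}. Since
$a\,|\partial_\tau\|\psi\|_0^2|\lesssim\omega E$, we get
\[
2a\langle g\Lambda q,v\rangle_k\le-P_\tau-(3\gamma-3)hP+C\alpha^{-\theta}E.
\]

\emph{Step 3. The bulk viscosity.}
Apply \eqref{G1} with $f=vg$ and $f_0=0$. Since $b\le3\gamma c$ and
$b|q|_k^2\lesssim E\lesssim\alpha^{-\theta}$,
\[
b\,|\langle vg\Lambda q,v\rangle_k|\le Cb\,\|v\|_k|q|_k|v'|_k
\le\tfrac18c\,|v'|_k^2+C\alpha^{-\theta}E.
\]

\emph{Step 4. The dissipation.}
By \eqref{tame} and \eqref{coeff},
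$|Mv'-v'|_k\lesssim\delta|v'|_k+|\psi'|_k|v'|_{k-1}$. Apply \eqref{G1} with
$f=e^{-2\psi}$ and $f_0=1$. For small $\delta$ we obtain
\[
\langle e^{-2\psi}\Lambda(Mv'),v\rangle_k
\le-\tfrac13|v'|_k^2+C|\psi'|_k^2|v'|_{k-1}^2.
\]
Suppose that $\nu>0$. Then $c$ is a multiple of $\alpha^{2-3\gamma}$, and
$3\gamma-2-2\theta\ge1$. Lemma~\ref{lem-alpha} therefore gives
$\int_0^\tau\alpha^{-2\theta}c^{-1}\,d\tau'\lesssim\alpha^{-2\theta}c^{-1}$. By
\eqref{boot} and the Cauchy--Schwarz inequality,
\[
c\,|\psi'|_k^2\le c\Big(|\psi'(0)|_k+\int_0^\tau|v'|_k\,d\tau'\Big)^2
\lesssim\delta^2(c+\alpha^{-2\theta}).
\]
Hence, for small $\delta$ and every $\nu\ge0$,
\[
c\,\langle e^{-2\psi}\Lambda(Mv'),v\rangle_k
\le-\tfrac14c\,|v'|_k^2+C\alpha^{-\theta}E.
\]

\emph{Step 5. Conclusion.}
Insert Steps 2--4 into \eqref{step1} and multiply by $\alpha^{1+r_1}$:
\[
(\alpha^{1+r_1}E)_\tau+\alpha^{1+r_1}\big\{(1-r_1)hK+(3\gamma-4-r_1)hP
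+\tfrac14c\,|v'|_k^2\big\}\le C\alpha^{-\theta}\alpha^{1+r_1}E.
\]
The terms in braces are nonnegative, and $\alpha^{-\theta}$ is integrable.
Gr\"onwall's inequality gives \eqref{main} on $[0,T]$. The choice
$r_1=2\theta-1$ bounds the second quantity in \eqref{boot} by $C\epsilon^2$. It
also gives $\|v\|_k\lesssim\epsilon\alpha^{-\theta}$, and so
$\|\psi\|_k\lesssim\epsilon$ after integration in time. If $\epsilon\ll\delta$,
both bounds in \eqref{boot} hold initially and are strictly improved. The
solution is therefore global.
\end{proof}

\section{Proof of the main theorems}\label{sec-proof}

\subsection{The existence}

Put $\psi_0=\log(1+\eta_0)$ and $v_0=\eta_1/(1+\eta_0)$. By
Lemmas~\ref{lem-norms} and~\ref{lem-product},
$\|\psi_0\|_{k+1}^2+\|v_0\|_k^2\lesssim\Ein$. Let $\psi_n$ solve
\eqref{galerkin} with the data $(\Pi_n\psi_0,\Pi_nv_0)$. For small $\bar\epsilon$,
Proposition~\ref{prop} applies with $\epsilon^2\lesssim\Ein$.

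By \eqref{main} and \eqref{N}, the functions $\psi_n$, $v_n$, $\partial_\tau v_n$
are bounded in $X^{k+1}$, $X^k$, $X^{k-2}$ respectively, locally uniformly in
$\tau$. Since $k-2\ge4$, the Arzel\`a--Ascoli theorem gives a subsequence with
$(\psi_n,v_n)\to(\psi,v)$ in $C([0,T];C^2_{loc}(0,1))$ for every $T$.

Fix $\tau$. Then $\cN_n\to\cN$ locally uniformly in $y$, and hence weakly in
$X^0$. As $\Pi_n\to\mathrm{Id}$ strongly, also $\Pi_n\cN_n\rightharpoonup\cN$.
Moreover $e^{2\psi_n}\to e^{2\psi}$ in $X^0$ by dominated convergence, so
$\ell_n\to0$. All these sequences are bounded on $[0,T]$, so we may pass to the
limit in the time integral of \eqref{galerkin}. Thus $\psi$ solves
\eqref{eq-psi} with the data $(\psi_0,v_0)$. By weak lower semicontinuity and
Fatou's lemma, it satisfies the bounds of Proposition~\ref{prop}.

Set $\eta=e^\psi-1$. Lemma~\ref{lem-product} and \eqref{N} give
\begin{gather*}
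\|\eta\|_l\lesssim\|\psi\|_l\quad(l\le k+1),\qquad
\|\eta_\tau\|_k\lesssim\|v\|_k,\\
\|\eta_\tau\|_{k+1}\lesssim|v'|_k+(1+\|\psi\|_{k+1})\|v\|_k,\qquad
\|\eta_{\tau\tau}\|_{k-2}\lesssim(1+\nu)\|v\|_k+\omega^2\|\psi\|_k.
\end{gather*}
By Lemma~\ref{lem-norms} and the smallness of $\|\psi\|_k$, the function $\eta$
is a strong solution. Inserting these inequalities into \eqref{main} gives
\eqref{est1}--\eqref{est3}. For the integral of $\eta_{\tau\tau}$ we use that
$\omega^2$ is integrable. For $\mathcal D$ we use that
$c(1+\|\psi\|_{k+1})^2\lesssim\nu\alpha^{-1}$ by \eqref{decay}, whence
\[
\nu\mathcal D\lesssim\int_0^\infty\alpha^{1+r_1}
\big(c\,|v'|_k^2+\nu\alpha^{-1}\|v\|_k^2\big)\,d\tau
\lesssim(1+\nu)\alpha_0^{r_1}\Ein.
\]
Finally, \eqref{est4} follows from $\|\psi\|_k^2\lesssim\Ein$ and
$\alpha\ge\alpha_0e^{\alpha_1\tau}$.

\subsection{The uniqueness}

We use the relative energy method \cite{Da,LXZ}. Let $\hat\eta$ be any strong
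solution on $[0,T]$ with the same data and viscosities. A hat marks a quantity
built from $\hat\eta$, and constants may now depend on $T$, $\nu$ and $\hat\eta$.
Put
\begin{equation}\label{diff}
\xi=\psi-\hat\psi,\qquad u=\xi_\tau,\qquad p=q-\hat q,
\end{equation}
and let $\Delta^2=\|u\|_0^2+\|\xi\|_1^2$.

The function $\hat\psi$ is bounded, and $\hat J$ stays in a compact subset of
$(0,\infty)$. By interpolation,
$L^2(0,T;H^2)\cap H^2(0,T;L^2)\subset H^1(0,T;H^1)$. Since $w^{1/2}\partial_y$ is
a bounded multiple of $\partial_x$, it follows that
\[
\Gamma:=1+\|\hat v\|_{L^\infty}+\|w^{1/2}\hat\psi'\|_{L^\infty}
+\nu\|w^{1/2}\hat v'\|_{L^\infty}\in L^2(0,T).
\]
For the solution constructed above, $v$, $\psi'$, $v'$, $\Lambda q$ and
$\Lambda(Mv')$ are bounded, by \eqref{sup}. Pointwise, \eqref{qZ} gives
\[
|p|\lesssim|\xi'|,\qquad |M-\hat M|\lesssim|\xi|+|\xi'|,\qquad
|Z-\hat Z|\lesssim\Gamma w^{1/2}|\xi'|.
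\]
Subtracting the two equations \eqref{eq-psi}, we therefore obtain
\[
u_\tau=(a-b\hat v)\hat g\,\Lambda p
+c\,e^{-2\hat\psi}\Lambda\big(\hat Mu'+(M-\hat M)v'\big)+f,
\qquad \|f\|_0\lesssim\Gamma^2\Delta.
\]
Multiply by $u\sigma$ and integrate by parts. There are no boundary terms,
because $y$ times each flux is bounded for almost every $\tau$. Using
$b\le3\gamma c$, we get, for some $\beta>0$,
\begin{align*}
\frac12\frac d{d\tau}\|u\|_0^2+a\int\hat g\,p\,u'\,w\sigma
&\le-\beta c\,|u'|_0^2+Cc\,\Gamma\Delta|u'|_0+C\Gamma^2\Delta^2\\
&\le C\Gamma^2\Delta^2.
\end{align*}
Write $Q(s)=s\Phi_1(ys)$, so that $q=Q(\psi')$ and $Q_s=(1+2ys)^{-\gamma-1}$. The
relative potential
\[
\Theta=\int_{\psi'}^{\hat\psi'}\big(Q(s)-q\big)\,ds
\]
satisfies $\Theta\sim|\xi'|^2$ and
\[
\Theta_\tau=p\,u'+v'\big(\hat q-q-Q_s(\psi')(\hat\psi'-\psi')\big)
=p\,u'+O(|\xi'|^2).
\]
Hence $\frac12\|u\|_0^2+\|\xi\|_0^2+a\int\hat g\,\Theta\,w\sigma$ is comparable to
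$\Delta^2$, and its derivative is at most $C\Gamma^2\Delta^2$. It vanishes at
$\tau=0$, so $\Delta\equiv0$ by Gr\"onwall's inequality. This completes the proof
of Theorem~\ref{thm-main}.\qed

\subsection{The inviscid limit}

Now let $\psi$ be the inviscid solution and $\hat\psi$ the viscous one, and keep
the notation \eqref{diff}. Take $l=k-2$, also in the definition of $B$.
Constants may depend on $T$.

On $[0,T]$, both solutions satisfy $\|\psi\|_k\le\delta$ and
$\|\psi\|_{k+1}+\|v\|_k\lesssim\Ein^{1/2}$. By Lemma~\ref{lem-alpha},
$|h-\hat h|+|a-\hat a|+\hat b+\hat c\lesssim\nu$. So, as in \eqref{N},
$\hat\psi$ solves the inviscid equation up to an error of size
$O(\nu\Ein^{1/2})$ in $X^l$. Subtracting the equations and using \eqref{prod} and
\eqref{comp}, we find
\begin{align*}
u_\tau&=ag\Lambda p+f,&
\|f\|_l&\lesssim\|u\|_l+\|\xi\|_{l+1}+\nu\Ein^{1/2},\\
u'&=Sp_\tau+(S-\hat S)\hat q_\tau,&
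|(S-\hat S)\hat q_\tau|_l&\lesssim|\xi'|_l.
\end{align*}
Furthermore,
\[
p=\xi'\int_0^1\big(1+2y(\hat\psi'+s\xi')\big)^{-\gamma-1}ds,
\]
and the integral is $1+O(\delta)$ in $Y^{k-1}$. Hence $|p|_l\sim|\xi'|_l$, and
\[
E_\xi:=\|u\|_l^2+\|\xi\|_0^2+aB_{gS}(p,p)\sim\|u\|_l^2+\|\xi\|_{l+1}^2.
\]
The function $E_\xi$ is Lipschitz in $\tau$, since $u_\tau$ and $p_\tau$ are
bounded in $X^l$ and $Y^l$. Also $|p_\tau|_{l-1}^2\lesssim E_\xi$. As in Step 2
above, Lemma~\ref{lem-green} gives
\[
2\langle g\Lambda p,u\rangle_l=-\frac d{d\tau}B_{gS}(p,p)+O(E_\xi).
\]
The undifferentiated term satisfies
$|\int g\,u\,\Lambda p\,\sigma|\lesssim\|u\|_0|p|_1\lesssim E_\xi$. Therefore
\[
\frac d{d\tau}E_\xi\lesssim E_\xi+\nu^2\Ein,\qquad E_\xi(0)=0,
\]
and so $E_\xi\lesssim\nu^2\Ein$ on $[0,T]$.

By Lemma~\ref{lem-product}, the differences $e^\psi-e^{\hat\psi}$ and
$e^\psi v-e^{\hat\psi}\hat v$ are then $O(\nu\Ein^{1/2})$ in $X^{k-2}$.
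Lemma~\ref{lem-norms} gives \eqref{rate}. Interpolation with the uniform $H^2$
bounds in \eqref{est1} and \eqref{est4} gives the convergence in
$W^{1,\infty}(0,T;H^s)$ for $s<2$. This proves Theorem~\ref{thm-limit}.\qed

\end{document}
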